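\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.3in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\Spin{\mathrm{Spin}}\def\ev{\mathrm{ev}}\def\Univ{\mathrm{Univ}}
\def\cM{\mathcal M}\def\cF{\mathcal F}\def\cJ{\mathcal J}
\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\cP{\mathcal P}
\def\eps{\epsilon}\def\nm#1{\Vert #1\Vert}

\begin{document}
\title{A short proof of the stability of Cayley fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
The difficulty in deforming a Cayley fibration along with the ambient $\Spin(7)$-structure lies in its singular and nearly singular fibres. Englebert \cite{Eng24} overcame it for a class of conical singularities. We give a shorter proof of his stability theorem.

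\begin{thm}\label{main}
Let $(M,\Phi)$ be a compact almost $\Spin(7)$-manifold with a non-degenerate strong Cayley fibration whose fibres are unobstructed and whose singular fibres are simple. Then every $\Spin(7)$-structure $\Phi'$ in a $C^\infty$-neighbourhood of $\Phi$ admits a strong Cayley fibration. In particular this holds for small time along any smooth deformation of $\Phi$.
\end{thm}

The hypotheses are written out in Section \ref{s:fib}. The original proof rests on the deformation theory of \cite{Eng23a} and the gluing theorem of \cite{Eng23b}. It first establishes a weak form of stability using pseudo-cycles. It then performs two further gluing constructions, one for each kind of infinitesimal deformation of a nearly singular fibre.

We use none of these results, and we do not reprove weak stability. The nearly singular fibres already exist, so they can be perturbed directly. One contraction argument moves all fibres at once. A blow-up lemma supplies the uniform estimate for this. The same lemma shows that the infinitesimal deformations of the new smooth fibres have no zeros, without our having to construct them. A connectedness argument then puts each point on exactly one fibre.

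Several ingredients are borrowed. Perturbing a fibration fibre by fibre is Kovalev's programme \cite{Kov09}, and its singular fibres were studied by Lotay \cite{Lot12}. Treating the vertex and the cone as extra unknowns goes back to Joyce \cite{Joy04}. Proving uniform weighted estimates by blow-up is a standard technique, see for instance \cite{PR00}. The plan of combining nowhere vanishing deformations with a degree count is Englebert's, as is the passage from Cayley to coassociative fibres at the end of this paper.

We also recover the application, \cite[Thm.~1.3, Cor.~1.4]{Eng24}.

\begin{thm}\label{exist}
There is a compact torsion-free $G_2$-manifold $M^7$ of holonomy $G_2$ which is fibred by coassociative submanifolds. The torsion-free $\Spin(7)$-manifold $M^7\times S^1$ is fibred by Cayley submanifolds.
\end{thm}

As in \cite{Kov09,Eng24}, the example is a twisted connected sum with nodal K3 fibres. In \cite{Eng24} the nodes are modelled on the standard quadric cone. However, the Morse lemma does not control the metric at a node, and the critical rates depend on this metric (Remark \ref{unstable}). We therefore use an example with icosahedral symmetry, built from a pencil of quartics studied by Hashimoto \cite{Has11}. For it the hypotheses can be checked whatever the metric is.

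\subsubsection*{Notation}
We write $x\lesssim y$ if $x/y$ is bounded independently of the fibre and of $\Phi'$, and $x\asymp y$ if also $y\lesssim x$. The normal part of a vector $a$ is $a^\perp$. We pass to subsequences without comment.

\section{Preliminaries}
\subsection{Cayley geometry}
For the following facts see \cite{HL82,McL98}. We do not assume that $\Phi$ is closed. The Cayley planes form a submanifold of codimension four in the Grassmannian, cut out by a vector-valued four-form $\tau_\Phi$. Along a Cayley $F$ the four independent equations take values in a bundle $E$ of rank four.

Given a normal field $u$ and a second structure $\Psi$, evaluate $\tau_\Psi$ on the graph $\exp u$, transport the result to $F$ and project it to $E$. This defines a section $P(u,\Psi)$, which is pointwise a smooth function of $u$, $\nabla u$ and $\Psi(\exp u)$. For $(u,\Psi)$ near $(0,\Phi)$ it vanishes exactly when the graph is $\Psi$-Cayley.

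The linearisation $D$ of $P(\cdot,\Phi)$ is a twisted Dirac operator up to terms of order zero. Solutions of $Dw=0$ are \textbf{Jacobi fields}. By naturality of $\tau$, an ambient vector field $Z$ satisfies
\begin{equation}\label{lie}
D(Z^\perp)=\partial_\Psi P(0,\Phi)[\mathcal L_Z\Phi].
\end{equation}

Call a smooth compact Cayley \textbf{regular} if $D$ is surjective and a basis of its Jacobi fields is a frame of the normal bundle. By the implicit function theorem, the regular Cayleys form a four-manifold which is open in the moduli space. The evaluation map from their universal family to $M$ is a local diffeomorphism.

\subsection{Conical ends}
On a Cayley cone $C\subset\R^8$ with smooth link, $D$ has the form $\partial_r-r^{-1}D_0$, with $D_0$ self-adjoint and elliptic on the link. Let $K_\lambda$ be the space of Jacobi fields homogeneous of degree $\lambda$. The rate $\lambda$ is \textbf{critical} if $K_\lambda\neq0$.

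The cone is \textbf{unobstructed} if the Cayley cones near it form a smooth family with tangent space $K_1$. They are then the graphs of normal fields $\theta_c$ of degree one, where $c\in K_1$ is the $L^2$-projection of $\theta_c$ to $K_1$ on the link.

A Cayley is \textbf{conically singular} at a point if near that point it is a graph of size $O(r^{1+\gamma})$ over a cone other than a plane. It is \textbf{asymptotically conical} if at infinity it is a graph of size $O(r^{1-\gamma})$ over a cone. Here $\gamma>0$, and the corresponding bounds are required of all derivatives. We use two standard facts. The first is separation of variables, and for the second see \cite{LM85}.

\begin{itemize}
\item[(J1)] Let $\lambda\le\mu$. A Jacobi field on $C$ which is $O(\max(r^\lambda,r^\mu))$ lies in $\bigoplus_{\lambda\le\nu\le\mu}K_\nu$.
\item[(J2)] Let $w=O(r^\lambda)$ be a Jacobi field on an end of either kind. Let $r^\mu$ be a stronger bound on that end, with $\lambda$ and $\mu$ not critical. If no critical rate lies between them, then $w=O(r^\mu)$. If exactly one critical rate $\nu$ does, then $w=v+o(r^\nu)$ with $v\in K_\nu$, and $w=O(r^\mu)$ when $v=0$.
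\end{itemize}

\subsection{Fibrations}\label{s:fib}
\begin{dfn}
Let $M$ be compact and connected. Let $\cM$ be a component of the moduli space of smooth compact Cayleys whose Hausdorff closure $B$ adds only conically singular Cayleys. It is a \textbf{strong fibration} if the evaluation map
\[
\ev:\Univ(B)=\{(F,x):x\in F\in B\}\longrightarrow M
\]
is a homeomorphism.
\end{dfn}

We write $F_b$ for the fibre $b\in B$, $\Delta\subset B$ for the set of singular fibres, and $B^\circ=B\setminus\Delta$. The hypotheses of Theorem \ref{main} are as follows.

\begin{itemize}
\item[(F1)] $B$ is a topological four-manifold and $\Delta$ is a submanifold of dimension $l\le2$. Each singular fibre $N$ has one singular point $p$. These points form a smooth submanifold $\Sigma\cong\Delta$ of $M$, and the cone $C\subset T_pM$ varies continuously with $p$.

\item[(F2)] The fibres over a neighbourhood $U$ of $\Delta$ are desingularisations. Each has a centre $p(b)\in\Sigma$ and a scale $t(b)\in[0,1)$, both continuous in $b$. The scale vanishes exactly on $\Delta$, where the centre is the singular point. In normal coordinates at $p(b)$, the part of $F_b$ with $Rt<r<1$ is a graph over $C$ of size
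\[
O\big(r\,(r^\gamma+(t/r)^\gamma)\big),
\]
with all derivatives. Here $R$ is fixed and $M$ has been scaled once and for all. If $b_n\in B^\circ$ tends to $b\in\Delta$, then $F_{b_n}\to N=F_b$ smoothly away from $p$, and a subsequence of $t(b_n)^{-1}F_{b_n}$ converges smoothly to an asymptotically conical Cayley $A\subset T_pM$.

\item[(F3)] \textbf{Unobstructedness.} $D$ is surjective on the smooth fibres, and the cones are unobstructed.

\item[(F4)] \textbf{Simpleness.} There is $\zeta<0$ such that the cones have no critical rates in $[\zeta,1]$ other than $\zeta,0,1$. We have $\dim K_\zeta=4-l$, and $a\mapsto a^\perp$ identifies the translations with $K_0$. For small $\delta>0$, the Jacobi fields of order $O(r^{\zeta-\delta})$ form a four-dimensional space on $N$ and vanish on $A$.

\item[(F5)] \textbf{Non-degeneracy.} Put $\rho=\max(t,\min(r,1))$ over $U$ and $\rho=1$ elsewhere. The four-dimensional space of Jacobi fields of each fibre has a basis with
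\[
|\det(w_1,\dots,w_4)|\asymp\rho^{(4-l)\zeta}.
\]
On a singular fibre $w_i=a_i^\perp+o(1)$ for $i\le l$, where the $a_i$ span $T_p\Sigma$, and $w_i=O(r^\zeta)$ for $i>l$.
\end{itemize}

These conditions collect the standing assumptions of \cite{Eng24}. There the fibres near $\Delta$ are by definition the glued submanifolds $\Gamma(N,A)$, with semi-stable and unobstructed cones, and (F2) only records their shape. The remaining conditions are those of \cite[Section 3.2]{Eng24}.

By (F3) and (F5) the smooth fibres are regular. By (F5) the bounded Jacobi fields on $N$ are the combinations of $w_1,\dots,w_l$, which gives the following.
\begin{itemize}
\item[(B)] A bounded Jacobi field on $N$ equals $a^\perp+o(1)$ with $a\in T_p\Sigma$. It vanishes if $a=0$, and otherwise its length is bounded below.
\end{itemize}
Since $\Sigma$ is compact and the multiplicities of $\zeta,0,1$ are locally constant, we can fix $\delta<\min(\gamma,\frac12,\frac12|\zeta|)$ such that no cone has a further critical rate in $[\zeta-\delta,1+\delta]$.

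\subsubsection*{Symmetry}
For the application we allow a finite group $G$ to act, preserving $\Phi$, $\Phi'$ and each fibre. For Theorem \ref{main} take $G$ trivial. In (F1) the singular points of a fibre need then only form one orbit. All Cayleys and sections are understood to be invariant. We work near one point $p$ of the orbit, with stabiliser $H$, and copy to the others. Thus $K_\lambda$ consists of $H$-invariant fields, and translations range over $(T_pM)^H$. Every construction in Section \ref{s:stab} is equivariant, and we do not mention $G$ there.

\section{Stability of fibrations}\label{s:stab}
It suffices to let $\Phi'$ run through a sequence converging smoothly to $\Phi$, and to prove the theorem for all but finitely many terms. Put $\eps=\nm{\Phi'-\Phi}_{C^5}$.

\subsection{A blow-up lemma}
By (F2) the fibres have uniformly bounded geometry near each point $x$ once lengths are divided by $\rho(x)$. For a weight $W=W(\rho)$, let $\nm u_{k,W}$ be the supremum over $x$ of $W^{-1}$ times the $C^{k,1/2}$-norm of $u$ on a fixed small ball about $x$ in this rescaled metric. Thus it controls $\rho^j|\nabla^ju|/W$ for $j\le k$.

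Consider smooth fibres $F_n$ of scales $t_n$ converging to $N$, and a sequence $r_n\in[t_n,1]$. Up to a dilation, $r_n^{-1}F_n$ converges to a \textbf{model} $X$. This model is $N$ if $r_n\asymp1$, it is $A$ if $r_n\asymp t_n$, and it is $C$ otherwise. Let $D_n$ be the operator $D$ of $F_n$, or a perturbation of it whose rescaled coefficients differ by $o(1)$ in $C^1$.

We use weights $W_n=\max_i c_{i,n}\rho^{\lambda_i}$ with finitely many fixed non-critical exponents. The \textbf{corners} of $W_n$ are $t_n$, $1$, and the values of $\rho$ at which the exponent changes. If $\nm{u_n}_{1,W_n}$ is bounded, then $u_n/W_n(r_n)$ converges locally in $C^1$ on $X$. We call the limit the \textbf{profile} at scale $r_n$.

\begin{lem}\label{blow}
Suppose that $\nm{u_n}_{1,W_n}$ is bounded and $\nm{D_nu_n}_{0,W_n/\rho}\to0$. Then all profiles are Jacobi fields. If the profiles at the corners vanish, then $\nm{u_n}_{1,W_n}\to0$.
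\end{lem}
\begin{proof}
The first claim follows by passing to the limit. If the second fails, the Schauder estimates give points $x_n$ with $|u_n(x_n)|\gtrsim W_n(r_n)$, where $r_n=\rho(x_n)$. The profile at $r_n$ is non-zero, so $r_n$ is not comparable to any corner. This profile is therefore a Jacobi field on $C$ bounded by a single non-critical power of $r$, contrary to (J1).
\end{proof}

Let $K$ be a finite-dimensional space of fields on the model at scale $r_n$. Choose $\dim K$ functionals, each a component of the value at some point, which have no common zero in $K\setminus0$, and transfer them to $F_n$. We say that $u_n$ is \textbf{transverse to $K$} if they all vanish on $u_n$. In that case a profile at scale $r_n$ which lies in $K$ must be zero.

\subsection{Perturbing the fibres}
Let $b\in U$ and work in normal coordinates at $p=p(b)$. Besides a normal field, our unknown contains a pair $q=(a,c)\in T_pM\oplus K_1$, which moves the centre and the cone.

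Extend $\theta_c$ homogeneously to $T_pM\setminus0$ using a tubular neighbourhood of the link. Let $\Lambda_a$ be the unique element of $\exp(\mathfrak{spin}(7)^\perp)\subset\mathrm{GL}(T_pM)$ near the identity with $\Lambda_a^*\Phi'(a)=\Phi(0)$. Fix a radial cut-off $\chi$ supported in $r<1$ and equal to $1$ for $r\le\frac12$. Define
\[
\psi_q(x)=x+\kappa(b)\chi(x)\Big(a+\Lambda_a\big(x+(1-\chi(x/t))\,\theta_c(x)\big)-x\Big).
\]
Here $\kappa$ is a cut-off on $B$, supported in $U$ and equal to $1$ near $\Delta$, and the term $\chi(x/t)$ is omitted if $t=0$. For small $q$ and $\eps$ this is a homeomorphism of $M$. It is a diffeomorphism except at $p$ when $t=0$.

Put $\eta=\max(\rho^\delta,(t/\rho)^\delta)$. Let $\cX_b$ be the space of pairs $\xi=(q,u)$ with norm $|q|+\nm u_{1,\rho\eta}$, and let $\cX_b^0$ be the subspace where $a\perp T_p\Sigma$. Let $\cY_b$ be the space of sections of $E$ with norm $\nm\cdot_{0,\eta}$. Set
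\[
\cF_b(\xi)=P(u,\psi_q^*\Phi').
\]
A small $\xi$ is a zero of $\cF_b$ exactly when $\psi_q(\exp u)$ is $\Phi'$-Cayley. For $b\notin U$ we omit $q$ and take $\eta=1$ and $\psi=\mathrm{id}$. By \eqref{lie}, the linearisation at $\xi=0$, $\Phi'=\Phi$ is
\[
L_b(q,u)=D(u+Z_q^\perp),\qquad Z_q=\tfrac{d}{ds}\big|_{s=0}\psi_{sq}.
\]

\begin{lem}\label{nonlin}
On a ball of fixed radius, $\cF_b:\cX_b\to\cY_b$ is $C^1$, with
\[
\nm{L_b}\lesssim1,\qquad \nm{\cF_b(0)}\lesssim\eps,\qquad \nm{d\cF_b(\xi)-L_b}\lesssim\nm\xi+\eps .
\]
\end{lem}
\begin{proof}
Regard $\Phi'\in C^5$ as a further variable. Since $\cF_b(0)=0$ when $\Phi'=\Phi$, it suffices to show that the derivatives of $\cF_b$ of order at most two in $(q,u,\Phi')$ are $O(\eta)$ in the rescaled H\"older norms.

After rescaling, $\psi_q^*\Phi'$ and its first two derivatives in $(q,\Phi')$ are bounded in $C^3$. A derivative of $\cF_b$ involving a direction $\dot u$ contains a factor $\dot u/\rho$ or $\nabla\dot u$, and so is $O(\eta)$. For the same reason the other derivatives differ by $O(\eta)$ from their values at $u=0$.

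So let $u=0$. There is nothing to prove where $\eta\asymp1$. Elsewhere the cut-offs are inactive, and $\psi_q=a+\Lambda_a\Theta_c$ with $\Theta_c=\mathrm{id}+\theta_c$. Hence
\[
\psi_q^*\Phi'=\Theta_c^*\Phi(0)+O(r).
\]
The cone $C$ is Cayley for $\Theta_c^*\Phi(0)$ for every $c$, and $F_b$ is $O(\eta)$-close to $C$ after rescaling. Thus $\cF_b(q,0)$ differs by $O(\eta)$ from an expression which vanishes identically in $(q,\Phi')$. The same holds for its derivatives in these variables.
\end{proof}

\begin{prop}\label{inverse}
The maps $L_b:\cX_b^0\to\cY_b$ have uniformly bounded right inverses $R_b$, which depend continuously on $b\in B^\circ$. For $b\in\Delta$ they are isomorphisms, and $\xi\mapsto a$ identifies $\ker L_b\subset\cX_b$ with $T_p\Sigma$.
\end{prop}
\begin{proof}
First let $b\in\Delta$ and $L_b\xi=0$. Then $u+Z_q^\perp=a^\perp+o(1)$ is a bounded Jacobi field, so $a\in T_p\Sigma$ by (B). If $a=0$, this field vanishes. As it then equals $c+O(r^{1+\delta})$, we get $c=0$ and $u=0$. In particular $L_b$ is injective on $\cX^0_b$.

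Next we bound a right inverse for each $b\in B^\circ$. By (F3) this can only fail along a sequence $F_n\to N$. Let $K^A$ be the space of Jacobi fields of order $O(r^{1-\delta})$ on $A$. By (J2) and (F4),
\[
\dim K^A\le 4-l+\dim K_0 .
\]
Require $u$ to be transverse to $K^A$ at scale $t_n$ and to $K_1$ at scale $\sqrt{t_n}$. The index of $L_{b_n}$ on $\cX^0_{b_n}$ is $4+(\dim K_0-l)+\dim K_1$, so its restriction to this subspace has index at least $0$. It is therefore enough to bound the restriction uniformly from below.

Suppose that $\xi_n=(q_n,u_n)$ lies in the subspace, with $\nm{\xi_n}=1$ and $L_{b_n}\xi_n\to0$. The limit on $N$ lies in $\cX_b^0\cap\ker L_b=0$. Hence $q_n\to0$, so $\nm{Du_n}_{0,\eta}\to0$, and the profile of $u_n$ at scale $1$ vanishes. The other corners of $\rho\eta$ are $\sqrt{t_n}$ and $t_n$. The profiles there lie in $K_1$ and $K^A$, so they vanish by transversality. Lemma \ref{blow} gives $\nm{\xi_n}\to0$, a contradiction.

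A right inverse at one smooth fibre extends continuously to the nearby ones. Right inverses form a convex set, so a partition of unity on $B^\circ$ gives a continuous bounded family. Outside the support of $\kappa$ we make the local choices with $q=0$.

Finally let $b\in\Delta$ and $y\in\cY_b$. Cut $y$ off closer and closer to $p$, transfer it to smooth fibres $F_{b_n}\to F_b$, apply $R_{b_n}$ and take a limit. This solves $L_b\xi=y$ with $\xi\in\cX^0_b$ and $\nm\xi\lesssim\nm y$. So $L_b$ is an isomorphism on $\cX_b^0$, and its kernel in $\cX_b$ has dimension $l$. By the first paragraph this kernel injects into $T_p\Sigma$.
\end{proof}

By the last two results, $y\mapsto y-\cF_b(R_by)$ is a contraction of a ball of radius $O(\eps)$. We obtain zeros $\xi_b=(q,u)\in\cX_b^0$ of $\cF_b$ with $\nm{\xi_b}\lesssim\eps$, and hence $\Phi'$-Cayleys
\[
F_b'=\psi_q(\exp u),\qquad b\in B.
\]
The Schauder estimates bound $\nm u_{k,\rho\eta}$ for every $k$, and by interpolation these norms tend to zero as $\Phi'\to\Phi$. So $F'_b$ is smooth for $b\in B^\circ$ and conically singular for $b\in\Delta$.

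The fixed point depends continuously on $b\in B^\circ$. If $b_n\to b\in\Delta$, every local limit of $\xi_{b_n}$ is a small zero of $\cF_b$ in $\cX^0_b$. It equals $\xi_b$, because $L_b$ is an isomorphism there. Thus $b\mapsto F_b'$ is Hausdorff continuous on all of $B$.

\begin{prop}\label{sing}
The compact set $S'=\bigcup_{b\in\Delta}F'_b$ has Hausdorff dimension at most $6$, and each point lies on at most countably many of these Cayleys. They form an $l$-dimensional manifold, which is open in the moduli space of conically singular Cayleys.
\end{prop}
\begin{proof}
As $\Delta$ is compact, we may work near one singular fibre $N=F_{b_0}$. Use $\delta/2$ in place of $\delta$ in $\cX_{b_0}$ and $\cY_{b_0}$. By the implicit function theorem, the zeros of $\cF_{b_0}$ in a small neighbourhood of $0$, independent of $\Phi'$, form an $l$-disc $\cP$. Its tangent spaces are as close to $\ker L_{b_0}$ as we like.

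A unit vector in this kernel moves the vertex by a non-zero vector of $T_p\Sigma$. By (B) it moves $N$ by a normal field whose length is bounded below. Hence the evaluation map $\cP\times(N\setminus p)\to M$ is a $C^1$ immersion. Moreover the map $\cP\to\Sigma$, which takes the point of $\Sigma$ nearest to the vertex, is an open embedding. Since $l+4\le6$ and the point nearest to the vertex of $F'_b$ is $p(b)$, all claims follow once $F_b'\in\cP$ for $b\in\Delta$ near $b_0$.

As $(b,\Phi')\to(b_0,\Phi)$, the vertex and cone of $F_b'$ tend to those of $N$. As $C$ is unobstructed, they are the images of $(p,C)$ under $\psi_q$ for some $q\to0$. Both $\psi_q^{-1}F'_b$ and $N$ are then graphs over $C$ of size $O(r^{1+\delta})$, uniformly, and the first tends to the second away from $p$. So the first is a graph over the second, with norm tending to zero for the weight $\rho^{1+\delta/2}$. Thus $F'_b\in\cP$.
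\end{proof}

\subsection{Jacobi fields have no zeros}
Let $\cJ(N)$ be the four-dimensional space in (F4). For $X=C$ or $A$, let $\cJ(X)$ consist of the Jacobi fields
\[
a^\perp+u,\qquad a\in T_p\Sigma,\qquad u=O\big(\max(r^{-\delta},r^{\zeta-\delta})\big).
\]
On $C$ we have $u\in K_\zeta$. On $A$ the field $u$ is determined by its leading term in $K_\zeta$. So $\dim\cJ(C)=4$, and taking leading terms embeds $\cJ(A)$ in $\cJ(C)$.

\begin{lem}\label{limit}
Let $b_n\in B^\circ$ tend to a point of $\Delta$, let $\Phi_n'\to\Phi$, and let $w_n\ne0$ be Jacobi fields on $F'_{b_n}$. At any scale $r_n$, suitable multiples of $w_n$ converge to a non-zero element of $\cJ(X)$.
\end{lem}
\begin{proof}
Identify $F'_{b_n}$ with $F_{b_n}$ by $\psi_q\circ\exp u$, and identify the bundles by projection. The Cayley operators of $F'_{b_n}$ then become operators $D_n$ as in Lemma \ref{blow}.

If $X=N$, normalise $\nm{w_n}_{1,\rho^{\zeta-\delta}}=1$. The profile at $t_n$ vanishes by (F4), so the profile at $1$ does not.

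Otherwise $r_n\to0$, and we take
\[
W_n=\max\big(\rho^\delta,\ (\rho/r_n)^{-\delta},\ (\rho/r_n)^{\zeta-\delta}\big),
\]
with corners $1,\sqrt{r_n},r_n,t_n$. Write $w_n=(\chi a_n)^\perp+u_n$, choosing the translation $a_n$ so that $u_n$ is transverse to $K_0$ at scale $\sqrt{r_n}$. Normalise $|a_n|+\nm{u_n}_{1,W_n}=1$, and let $a_n\to a$.

At scale $1$ the limit of $w_n$ is a Jacobi field $a^\perp+O(r^\delta)$ on $N$, so $a\in T_p\Sigma$ by (B). Therefore the limit $a^\perp+u$ of $w_n$ at scale $r_n$ lies in $\cJ(X)$.

Suppose that this limit is zero. As $u$ decays at infinity, $a=0$ and $u=0$. By \eqref{lie},
\[
\nm{D_nu_n}_{0,W_n/\rho}\le\nm{D_n(\chi a_n)^\perp}_{0,1}\lesssim|a_n|\to0 .
\]
The profile of $u_n$ vanishes at $1$ by (B), at $\sqrt{r_n}$ by transversality, and at $r_n$ by assumption. Unless $t_n\asymp r_n$, the profile at $t_n$ is $O(r^{\zeta-\delta})$ on $A$ and vanishes by (F4). Lemma \ref{blow} now contradicts the normalisation.
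\end{proof}

\begin{prop}\label{reg}
For $\Phi'$ close to $\Phi$, every $F'_b$ with $b\in B^\circ$ is regular.
\end{prop}
\begin{proof}
We first show that a basis of $\cJ(X)$ is a frame on each model $X$. For $N$ this is (F5). Rescaling the frame of $N$ at the vertex gives a frame on $C$ whose members lie in $\cJ(C)$.

For $A$, take bases of Jacobi fields on the unperturbed fibres which are $L^2$-orthonormal on a large compact piece at scale $t_n$. By Lemma \ref{limit} with $\Phi'_n=\Phi$, they converge to a basis of $\cJ(A)$. Its leading terms form a basis of $\cJ(C)$, so its determinant is non-zero far out. By (F5), the ratio of the determinants at two points of scale $t_n$ is bounded. Hence the limiting determinant is nowhere zero.

Now suppose that $\Phi'_n\to\Phi$ and that a Jacobi field $w_n\ne0$ on $F'_{b_n}$ vanishes at $x_n$. If $b_n$ converges in $B^\circ$, a normalised limit is a non-zero Jacobi field with a zero on a regular fibre. Otherwise Lemma \ref{limit} with $r_n=\rho(x_n)$ gives a non-zero element of $\cJ(X)$ with a zero. Both are impossible.

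So the kernel of $D$ on $F'_b$ injects into each normal space. The index is still $4$, and therefore $F_b'$ is regular.
\end{proof}

\subsection{Strong fibrations}
\begin{proof}[Proof of Theorem \ref{main}]
As $l\le2$, the manifold $B^\circ$ is connected. So $\beta(b)=F'_b$ maps it continuously into one component $\cM'$ of the four-manifold of regular $\Phi'$-Cayleys. This map is proper, because $F'_b$ becomes singular as $b$ approaches $\Delta$.

Fix $b_0\in B^\circ$. By the implicit function theorem, the $\Phi'$-Cayleys near $F_{b_0}$ form a smooth family close to the original one. They foliate a neighbourhood of $F_{b_0}$ and give a chart of $\cM'$ in which $\beta$ is $C^0$-close to the identity. Moreover $F'_b$ comes near $F_{b_0}$ only if $b$ is near $b_0$. Hence $\beta$ has degree one modulo two, and so is surjective. It also follows that a point of $F_{b_0}$ lies on exactly one member of $\cM'$, and not in $S'$.

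The closure of $\cM'$ is thus the compact set $B'=\{F'_b:b\in B\}$, and $\cM'$ is a whole component of the moduli space. By Proposition \ref{sing}, removing $S'$ from a connected open subset of $M$ leaves a dense connected set. Over $M\setminus S'$ the local diffeomorphism $\ev:\Univ(\cM')\to M$ is proper, so it is a covering. We have just seen that it has one sheet. Let $f':M\setminus S'\to\cM'$ be the resulting continuous map.

For any $y\in M$, the set of members of $B'$ through $y$ is
\[
B'_y=\bigcap_{s>0}\overline{f'\big(\{x:\mathrm{dist}(x,y)<s\}\setminus S'\big)}.
\]
Indeed, each member through $y$ is a limit of smooth members passing near $y$, and $\ev^{-1}(M\setminus S')$ is dense in $\Univ(\cM')$. The converse inclusion is clear.

As a nested intersection of non-empty compact connected sets, $B'_y$ is non-empty and connected. It is also countable, by Proposition \ref{sing} and because $\ev$ is a local diffeomorphism on $\Univ(\cM')$. So it is a single point. Thus $\ev:\Univ(B')\to M$ is a continuous bijection of compact metric spaces, and hence a homeomorphism.
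\end{proof}

The new base is again a topological four-manifold, since a small transverse disc at a smooth point of a fibre meets each nearby fibre once.

\begin{rem}\label{uniform}
The fibres away from $\Delta$ entered Lemma \ref{nonlin} and Propositions \ref{inverse} and \ref{reg} only through sequential compactness. So the manifold may vary along the sequence, as follows.

Let $(M_n,\Phi_n)$ carry fibrations satisfying (F1)--(F5) which coincide over a fixed neighbourhood of $\Delta$, and choose $U$ and $b_0$ within it. Suppose that every sequence of fibres outside this neighbourhood subconverges smoothly to a regular Cayley, together with tubular neighbourhoods of fixed width and their $\Spin(7)$-structures. If $\nm{\Phi_n'-\Phi_n}_{C^k}\to0$ for all $k$, the same proof shows that $(M_n,\Phi'_n)$ is strongly fibred for large $n$.
\end{rem}

\section{Construction of a Kovalev--Lefschetz fibration}
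\subsection{Quadric cones with symmetry}
Let $(V,\omega,\Omega)$ be a Calabi--Yau threefold. A complex surface $F\subset V$ is coassociative in $V\times S^1$ and Cayley in $V\times T^2$. A normal field consists of its component $g=(g_1,g_2)$ along $T^2$ and a $(2,0)$-form $\sigma$. By McLean's description of coassociative deformations \cite{McL98}, the Jacobi equation is
\begin{equation}\label{jac}
d(g_1\omega+\mathrm{Re}\,\sigma)=\pm\star dg_2 .
\end{equation}
It implies that $g_2$ and the self-dual form $g_1\omega+\mathrm{Re}\,\sigma$ are annihilated by the Laplacian. As $F$ is K\"ahler, $g$ is therefore harmonic. If $g$ is constant, \eqref{jac} says that $\sigma$ is holomorphic. For compact smooth $F$, the kernel and cokernel of $D$ have dimensions $b^0+b^+$ and $b^1$.

\begin{lem}\label{harm}
Let $Q$ be any non-degenerate quadratic form on $\C^3$, and let $H\subset\mathrm{SU}(3)$ be a finite non-cyclic group preserving it. Then $C=\{Q=0\}$ has no non-zero $H$-invariant harmonic function which is homogeneous of degree $\lambda\in(0,1]$.
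\end{lem}
\begin{proof}
The group $H$ is conjugate to a non-cyclic rotation group. So it fixes no linear form, and the quotient of the conic $\Gamma\subset\C P^2$ by $H$ is a sphere with three cone points, of orders at most $|H|/2$.

Let $g$ be such a function. We may assume that $g(e^{i\theta}z)=e^{ik\theta}g(z)$ with $k\ge0$. Stokes' theorem gives
\[
\int_{r<1}|\partial g|^2+|\bar\partial g|^2=\lambda\int_{r=1}|g|^2,\qquad
\int_{r<1}|\partial g|^2-|\bar\partial g|^2=k\int_{r=1}|g|^2 .
\]
If $k\neq0$, then $k=\lambda=1$ and $g$ is holomorphic. It is then linear, which is excluded. If $k=0$, then $g$ gives an eigenfunction on $\Gamma/H$ with eigenvalue $0<\lambda(\lambda+2)\le3$. We show that the first positive eigenvalue is at least $8$.

The conic has area $2\pi$ and, by the Gauss equation, curvature at most $4$. Bol's inequality (see \cite{Oss78}) states that a disc of curvature at most $4$, area $\alpha$ and perimeter $\ell$ satisfies $\ell^2\ge4\alpha(\pi-\alpha)$. A simple closed curve in $\Gamma/H$ bounds a disc with at most one cone point, say of order $m$. Lifting this disc to $\Gamma$ gives
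\[
\ell^2\ge4\alpha(\pi/m-\alpha)\ge4\alpha(\alpha_0-\alpha),\qquad \alpha_0=\mathrm{area}(\Gamma/H)=2\pi/|H| .
\]
The function $2\sqrt{\alpha(\alpha_0-\alpha)}$ is concave and symmetric about $\alpha_0/2$, so the bound extends to regions with several boundary curves. Relative to total area, this is the isoperimetric inequality of the round sphere of curvature $4$. By symmetrisation \cite{BM82}, the first positive eigenvalue is at least that of this sphere, which is $8$.
\end{proof}

\begin{rem}\label{unstable}
The relevance of the Laplace spectrum of the link was found by Lotay \cite{Lot12}. The lemma is false without symmetry. As the conic $xy=\eps z^2$ degenerates to two lines, its first positive eigenvalue tends to zero, giving a real harmonic function $g_1$ of degree $\lambda\in(0,1)$. The form $\partial g_1\wedge\omega$ is $\bar\partial$-closed, and contraction with the antiholomorphic Euler field gives a homogeneous primitive. So \eqref{jac} has a solution of rate $\lambda$.
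\end{rem}

\subsection{K3 fibrations of Calabi--Yau threefolds}
\begin{prop}\label{check}
Let $\pi:V\to\C$ be a proper holomorphic K3 fibration with Morse critical points. Let a finite group $G$ preserve $\omega$, $\Omega$ and $\pi$, and act transitively on the nodes of each fibre, with non-cyclic stabilisers. Then the fibres of $V\times T^2\to\C\times T^2$ satisfy (F1)--(F5) over compact sets, with $l=2$ and $\zeta=-1$.
\end{prop}
\begin{proof}
Near a node we have $\pi=\pi(p)+Q$ in holomorphic coordinates, which differ from normal coordinates by $O(r^2)$. This gives (F1) and (F2), with $t=|\pi-\pi(p)|^{1/2}$ and $A$ a smooth affine quadric. The operator $D$ is surjective on the smooth fibres because $b^1=0$.

Let $\sigma_0=\Omega/d\pi$ be the residue form, so that $|\sigma_0|\asymp\rho^{-1}$. The two unit translations along $T^2$, together with $\sigma_0$ and $i\sigma_0$, form an orthogonal frame of Jacobi fields with the growth required in (F5).

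Consider an invariant homogeneous Jacobi field $(g,\sigma)$ on $C$ of rate $\lambda\in[-1,1]$. If $g\ne0$, then $\lambda(\lambda+2)\ge0$, so $\lambda=0$ by Lemma \ref{harm} and $g$ is constant. Hence $\sigma=f\sigma_0$ with $f$ invariant, holomorphic and of degree $\lambda+1$. As $C$ is normal, $f$ is a polynomial. The constants give $\dim K_{-1}=2$. There are no invariant linear forms, so $K_0$ consists of the translations along $T^2$, which are all the invariant ones. An invariant quadratic $f$ is tangent to the family of cones $\{Q=sf\}$, so $C$ is unobstructed.

Finally let $(g,\sigma)=O(r^{-1-\delta})$ be a Jacobi field. On $A$, the maximum principle gives first $g=0$ and then $\sigma/\sigma_0=0$. On $N$ we have $g=o(r^{-1})$ by (J2). In the inequality $\int\phi^2|dg|^2\le4\int|d\phi|^2|g|^2$, take $\phi$ to cut off shrinking neighbourhoods of the nodes. This shows that $g$ is constant. Then $\sigma/\sigma_0$ is holomorphic, extends over the nodes, and is constant. So the space is four-dimensional.
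\end{proof}

\subsection{Fibrations on twisted connected sums}
\subsubsection*{An icosahedral building block}
Let the alternating group $G=\mathfrak A_5$ permute $x_1,\dots,x_5$, and put $p_k=\sum x_i^k$. Consider Hashimoto's pencil \cite{Has11}
\[
S_\mu=\{p_4=\mu p_2^2\}\subset\{p_1=0\}=\C P^3 .
\]
If $dp_1,dp_2,dp_4$ are dependent at a point, its coordinates are roots of one cubic without quadratic term. This leaves the four orbits of
\[
(4,-1,-1,-1,-1),\quad(3,3,-2,-2,-2),\quad(1,-1,0,0,0),\quad(1,1,-1,-1,0).
\]
None of these has $p_2=0$, so the curve $\{p_2=p_4=0\}$ is smooth. The orbits are the singular sets of $S_\mu$ for $\mu=\frac{13}{20},\frac7{30},\frac12,\frac14$. They consist of nodes, since in each case the Hessian, a multiple of $\sum(3x_i^2-p_4/p_2)v_i^2$, is non-degenerate on $\{\sum v_i=\sum x_iv_i=0\}$. The stabilisers have orders $12,6,6,4$. They are non-cyclic, as $G$ has no elements of these orders.

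For a smooth member $S=S_\mu$, let $Y=\{y^2=p_4-\mu p_2^2\}$ be the double cover of $\C P^3$ branched along $S$. This is a Fano threefold, and $y$ and $p_2$ span an anticanonical pencil with smooth base curve. Blow up this curve to obtain $Z\to\C P^1$. The fibre $y=sp_2$ is $S_{\mu+s^2}$. The fibre at $s=\infty$ is a smooth double cover of the quadric $\{p_2=0\}$. Thus $V=Z\setminus S\to\C$ has Morse critical points, on which $G$ acts as required in Proposition \ref{check}.

\subsubsection*{Matching}
Recall that the \textbf{hyperk\"ahler rotation} of a triple $(\omega_1,\omega_2,\omega_3)$ is $(\omega_2,\omega_1,-\omega_3)$.

\begin{prop}\label{match}
There are smooth members $S_\pm$ of the pencil whose Ricci-flat metrics in the hyperplane classes are related by a $G$-equivariant hyperk\"ahler rotation.
\end{prop}
\begin{proof}
As $G$ is perfect, it preserves the holomorphic two-forms. The lattice $I=H^2(S,\Z)^G$ has rank four and contains the hyperplane class $h$, with $h^2=4$. The complement $h^\perp\subset I$ is the transcendental lattice of a generic member. By \cite{Has11} it has a basis $e_1,e_2,e_3$ with Gram matrix
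\[
\begin{pmatrix}4&1&0\\1&4&0\\0&0&-20\end{pmatrix}.
\]
Put $h'=2e_1-2e_2+e_3$, so that $h'^2=4$.

We claim that $h'\equiv h$ modulo $2I$. On the fibre of $Z$ at $s=\infty$, the two rulings give invariant classes with $E_1+E_2=h$ and $(E_1-E_2)^2=-4$. The class $E_1-E_2=h-2E_2$ lies in $h^\perp$, pairs evenly with $h^\perp$, and is not divisible by $2$. By the Gram matrix it is congruent to $e_3$, and hence to $h'$.

The local monodromies of $Z\to\C P^1$ are finite. So the period map extends holomorphically to $\C P^1$, with values in the quotient by the monodromy group of a component of the period domain of $h^\perp$. This component is a disc. The map is not constant, since $E_1-E_2$ is algebraic on one fibre but not on the generic one. Hence it is surjective, and all but countably many periods in the disc come from smooth quartics $S_\mu$.

We can therefore choose a smooth member $S_+$ with period $h'+ik$, where $k^2=4$ and $k$ has irrational direction in the plane $\langle h,h'\rangle^\perp\subset I\otimes\R$. Yau's theorem gives an invariant hyperk\"ahler triple with classes $(h,h',k)$. Let $S_-$ be its rotation. The group $G$ acts holomorphically on $S_-$, and $h'$ is ample. By the choice of $k$, every invariant algebraic class on $S_-$ is a multiple of $h'$.

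By Saint-Donat \cite{SD74}, an ample class of square $4$ embeds a K3 surface as a quartic, with two exceptions. In one the class is $3E+E'$, with $E$ elliptic and $E'$ the fixed curve of the linear system. In the other it maps the surface two-to-one onto a quadric. Each exception singles out one or two isotropic algebraic classes, which $G$ would fix. So $S_-$ is a quartic.

The obstruction to lifting $G$ to a line bundle is a topological homomorphism $I\to H^2(G,\mathrm U(1))=\Z/2$. It vanishes on $h$, and so also on $h'$. Thus $G$ acts on the $\C P^3$ containing $S_-$ through a non-trivial four-dimensional representation. This is either the standard one, or the sum of a trivial and an icosahedral one. In the second case every invariant quartic is a quadratic form in two invariant quadrics, and so is reducible. Hence the representation is the standard one, whose invariant quartics are spanned by $p_4$ and $p_2^2$.
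\end{proof}

\subsubsection*{The coassociative fibration}
Let $V_\pm=Z_\pm\setminus S_\pm$ be the blocks attached to $S_\pm$. The hyperplane class of $S_\pm$ is the restriction of an invariant K\"ahler class on $Z_\pm$. For such matching Fano blocks, the twisted connected sum construction \cite{Kov03,CHNP15,HHN15} provides the following.
\begin{itemize}
\item Calabi--Yau structures on $V_\pm$, exponentially asymptotic to $\R\times S^1\times S_\pm$.
\item Closed $G_2$-structures $\varphi_T$ on a compact simply connected manifold $M^7$. They are obtained by cutting off the structures on $V_\pm\times S^1$ to the cylindrical ones at distance $T$, and gluing.
\item For large $T$, torsion-free structures $\varphi_T'$ of holonomy $G_2$, with $[\varphi'_T]=[\varphi_T]$ and $\nm{\varphi'_T-\varphi_T}_{C^k}\to0$ for every $k$.
\end{itemize}
All of these can be taken $G$-invariant. For the metrics on $V_\pm$ this follows from \cite[Thm.~E]{HHN15}, by which such a metric is determined by its class, volume form and asymptotics. For the cut-off we use invariant fibre-preserving trivialisations of the ends and invariant primitives. The correction $\varphi'_T-\varphi_T$ is the limit of an iteration defined by these invariant data, so it is invariant too.

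\begin{proof}[Proof of Theorem \ref{exist}]
As Kovalev observed \cite{Kov09}, the K3 fibrations of the two halves join to a fibration $M^7\to S^3$. The form $\varphi_T$ vanishes on its fibres, because the cut-off function is constant on them. So $M^7\times S^1$ has a Cayley fibration for $\Phi_T=d\theta\wedge\varphi_T+\star\varphi_T$.

Near the singular fibres this fibration does not depend on $T$, and Proposition \ref{check} applies. As $T\to\infty$, any sequence of the other fibres subconverges to a smooth K3 fibre of $V_\pm\times T^2$ or of the limiting cylinder. Such a fibre is regular by \eqref{jac}. By Remark \ref{uniform}, the torsion-free structure $\Phi'_T=d\theta\wedge\varphi'_T+\star\varphi'_T$ has a strong Cayley fibration for large $T$.

Each smooth fibre $F$ is homologous to an original one, so $\int_Fd\theta\wedge\varphi'_T=0$. Hence $\mathrm{vol}(F)=\int_F\star\varphi'_T$, and $F$ is calibrated by $\star\varphi'_T$. It is therefore a coassociative submanifold of a single slice $M^7\times\{\theta\}$. The same holds for the singular fibres, which are limits of smooth ones. The fibres contained in any one slice form a coassociative fibration of $(M^7,\varphi'_T)$.
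\end{proof}

\end{document}
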